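\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Knots whose boundary slopes have diameter at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

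\begin{document}

\begin{abstract}
Let $K$ be a knot with irreducible exterior in a closed orientable $3$--manifold with cyclic fundamental group, and suppose that its meridian is not a strict boundary slope. Klaff and Shalen proved that the diameter $d_K$ of its set of strict boundary slopes is at least $2$, unless $K$ is a generalized iterated torus knot. We find all the knots with $d_K\le2$. Apart from knots with Seifert fibered exterior and some explicit cables, there is exactly one: Dunfield's knot in $L(10,3)$, whose exterior is the figure-eight sister. The proof uses the condition $d_K\le 2$ to bound hyperbolic volume by that of two regular ideal tetrahedra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a meridionally small knot in a closed, connected, orientable $3$--manifold $\Sigma$ with cyclic fundamental group, and let $d_K$ be the difference between its greatest and least strict boundary slopes. (The terms are defined below.) Culler and Shalen \cite{CS99} proved that $d_K\ge2$ if $K$ is neither round nor a cable knot, and they recorded an example of Dunfield's for which $d_K=2$. Klaff and Shalen \cite[Theorem B]{KS} extended the inequality to all knots other than generalized iterated torus knots.

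Some cases of equality have been ruled out. Dunfield \cite[Theorem 5.2]{Dun} showed that if a hyperbolic knot in a homotopy sphere has boundary slope diameter $2$, then its extreme slopes are not integers. Klaff \cite{Kl} proved that $d_K>2$ if $\pi_1(\Sigma)$ has odd order and $K$ is not a generalized iterated torus knot.

In this paper we determine all the knots with $d_K\le2$, with no restriction on the order of $\pi_1(\Sigma)$. The answer, Theorem \ref{thmA}, improves the theorem of Klaff and Shalen in two ways. Their inequality is strict for every knot to which it applies, with Dunfield's example as the only exception. Moreover, it holds for most of the knots that they exclude: it fails only for knots with Seifert fibered exterior and for one family of cables.

The main step is Theorem \ref{thmB}, which treats the hyperbolic case. If $d_K\le2$, a count of zeros and poles gives an explicit equation for the peripheral eigenvalues along a curve of characters. This equation implies that the volume of a representation on the curve is a sum of two dilogarithms and a constant. We evaluate the constant on a particular Dehn filling. Applying the same formula to a second curve, we show that this filling is not hyperbolic, and it follows that the constant is zero. The manifold then has volume at most that of two regular ideal tetrahedra, and a theorem of Cao and Meyerhoff \cite{CM} identifies it.

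The idea that an extremal Culler--Shalen norm determines the eigenvalue curve is due to Dunfield \cite{Dun}. So is the idea of then combining volume rigidity with the roots of unity that appear at ideal points. We know Klaff's thesis only through its description in \cite{KS}, and it may overlap with this part of the argument. To allow closed essential surfaces in the exterior we need a form of volume rigidity at ideal points, Proposition \ref{descend}. It resembles a theorem of Francaviglia and Savini \cite{FS}, but in our setting the nearby representations do not factor through the manifold whose volume is in question.

Our argument gives no uniform gap. We do not know whether $d_K$ takes values greater than $2$ and arbitrarily close to $2$, even when $\Sigma=S^3$.

The following conventions agree with those of \cite{KS}. We use the geometrization theorem freely.

\begin{para}\label{surfaces}
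A \emph{slope} on a torus is a primitive homology class up to sign. The \emph{distance} $\Delta$ between two slopes is their geometric intersection number, and $N(\delta)$ denotes the Dehn filling of $N$ along $\delta$. A surface in an irreducible orientable $3$--manifold is \emph{essential} if it is nonempty, two-sided, properly embedded and $\pi_1$--injective, and no component is a sphere or is boundary-parallel. A connected essential surface is a \emph{semifiber} if it is a fiber of a fibration over $S^1$, or if it splits the manifold into two twisted $I$--bundles. Otherwise it is \emph{strict}.
\end{para}

\begin{para}\label{knots}
We write $M(K)$ for the exterior of a knot $K$ and $\mu$ for its meridian. A \emph{strict boundary slope} of $K$ is the slope of the boundary of a bounded strict essential surface in $M(K)$. We call $K$ \emph{meridionally small} if $M(K)$ is irreducible and $\mu$ is not a strict boundary slope. (This is the form of the hypothesis used in the abstract and proofs of \cite{KS}. It allows $\mu$ to be the slope of a semifiber.)

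Given a basis $(\mu,\lambda)$ of $H_1(\partial M(K);\Z)$, we identify the slope of $j\lambda-i\mu$ with $i/j$. The set $\cB(K)$ of strict boundary slopes is finite, by Hatcher \cite{Hat}. If $K$ is meridionally small, $d_K$ denotes the diameter of $\cB(K)$, which does not depend on the basis. We put $d_K=-\infty$ if $\cB(K)$ is empty.
\end{para}

\begin{para}\label{cables}
A knot with irreducible exterior is \emph{round} if that exterior is a solid torus. A knot $K$ is an \emph{$n$--strand cabling} of $J$ if it is a curve on the boundary of a regular neighborhood of $J$ at distance $n\ge2$ from the meridian of $J$. The slope of this curve is the \emph{cabling slope}. A \emph{generalized iterated torus knot} is obtained from a round knot by a finite, possibly empty, sequence of cablings.

Let $\cK$ denote the orientable twisted $I$--bundle over the Klein bottle. We call $K$ \emph{elementary} if $M(K)$ is Seifert fibered, or if $K$ is a cabling of a knot with exterior $\cK$.
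\end{para}

\begin{para}\label{sister}
The figure-eight knot exterior and its \emph{sister} are the once-punctured torus bundles with monodromy of trace $3$ and $-3$ respectively. By the classification of Floyd and Hatcher \cite{FH} and Culler, Jaco and Rubinstein \cite{CJR}, each has exactly two strict boundary slopes $\beta_+$ and $\beta_-$, and $\Delta(\beta_+,\beta_-)=8$. A class at distance $2$ from both has the form $\pm(\beta_+\pm\beta_-)/4$. Since $\beta_+$ is primitive, at most one slope has this property. For the figure-eight knot, whose strict boundary slopes are $\pm4$, there is none. For the sister there is one, and the corresponding filling is $L(10,3)$; see the tables of Martelli and Petronio \cite{MP}.

We call the core of this filling, taken up to homeomorphism of pairs, \emph{Dunfield's knot}. It has $d_K=8/(2\cdot2)=2$.
\end{para}

\begin{para}
If $M(K)$ is irreducible, its \emph{outer piece} is the piece of its JSJ decomposition that contains $\partial M(K)$. It is Seifert fibered or hyperbolic, and it may be all of $M(K)$.
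\end{para}

Our results are as follows.

\begin{thm}\label{thmA}
Let $K$ be a meridionally small knot in a closed, connected, orientable $3$--manifold with cyclic fundamental group. If $K$ is elementary, then $d_K\le0$. Otherwise $d_K\ge2$, and equality holds if and only if either
\begin{enumerate}
\item[(i)] $K$ is Dunfield's knot, or
\item[(ii)] $K$ is a $2$--strand cabling of an elementary knot $J$, and the cabling slope is at distance $1$ from a strict boundary slope of $J$.
\end{enumerate}
\end{thm}

We deduce this in Section \ref{secA} from the results of \cite{KS} on cabling and from the next theorem.

\begin{thm}\label{thmB}
Let $K$ be a meridionally small knot in a closed, connected, orientable $3$--manifold with cyclic fundamental group. If the outer piece of $M(K)$ is hyperbolic, then either $d_K>2$ or $K$ is Dunfield's knot.
\end{thm}

The proof is in Section \ref{secB}, after preparations in Sections \ref{sectrees} and \ref{secvol}. Theorem \ref{thmA} has the following consequence.

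\begin{cor}\label{corC}
Let $K$ be as in Theorem \ref{thmA}. If $K$ is neither a generalized iterated torus knot nor Dunfield's knot, then $d_K>2$. If the ambient manifold is $S^3$, then $d_K\le2$ if and only if $K$ is trivial, a torus knot, or the $(2pq\pm1,2)$--cable of a $(p,q)$--torus knot.
\end{cor}

\section{Curves of characters and actions on trees}\label{sectrees}

This section develops the Culler--Shalen theory that we need. The arguments are adapted from Culler, Gordon, Luecke and Shalen \cite[Chapter 1]{CGLS}; see also Boyer and Zhang \cite{BZ}. We give proofs because we must allow curves of $\PSL_2(\C)$--characters that are not canonical, on manifolds that may have two boundary tori.

Throughout, $K\subset\Sigma$ is meridionally small and $\pi_1(\Sigma)$ is cyclic. We set $M=M(K)$ and $T=\partial M$, and $N$ denotes the outer piece.

\begin{para}\label{minimal}
We recall a standard fact. Suppose that $N$ has incompressible boundary, and let $\delta$ be a slope on $T$. If $N(\delta)$ is reducible, choose a reducing sphere that meets the filling solid torus in as few meridian disks as possible. Its intersection with $N$ is a connected essential surface with nonempty boundary of slope $\delta$. If $N$ is hyperbolic and $N(\delta)$ is irreducible, the same holds for essential tori in $N(\delta)$.
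\end{para}

\begin{lemma}\label{outer}
Suppose that $N\ne M$.
\begin{enumerate}
\item A connected essential surface $F\subset N$ with $\emptyset\ne\partial F\subset T$ is strict and essential in $M$.
\item $N(\mu)$ is a solid torus. In particular $\partial N$ consists of $T$ and one other torus $T'$.
\item If $N$ is Seifert fibered, then $K$ is a cabling of a nonround knot with exterior $\overline{M-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $F$ is $\pi_1$--injective in $M$ and misses the JSJ tori. An $I$--bundle over a bounded surface has free fundamental group, so it cannot contain one of these tori. Hence $F$ is neither boundary-parallel nor a semifiber in $M$. This proves (1).

By (1) and \ref{minimal}, $N(\mu)$ is irreducible. Its boundary is compressible, since otherwise the JSJ tori would be incompressible in $\Sigma$. This proves (2).

If $N$ is Seifert fibered, then it contains an essential vertical annulus with boundary in $T$, because it is not $T\times I$. By (1), $\mu$ is not the fiber slope. The fibration therefore extends to the solid torus $N(\mu)$, where it has a disk as base and at most one singular fiber. As $N\neq T\times I$, there is a singular fiber, and it lies in $N$. So $K$ is a regular fiber, and is a cabling of the singular one.
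\end{proof}

\begin{para}\label{curves}
From now until the end of Section \ref{secB} we assume that $N$ is hyperbolic, and we orient it. Note that $\pi_1(N(\mu))$ is cyclic whether or not $N=M$. Put $\Gamma=\pi_1(N)$, $P=\pi_1(T)$ and $P'=\pi_1(T')$, where $P'$ is trivial if $N=M$. We write $P$ additively.

For $g\in\Gamma$, let $f_g$ be the function $\tr^2g-4$ on the $\PSL_2(\C)$--character variety of $\Gamma$. Let $X$ be the subvariety on which $f_g=0$ for all $g\in P'$. An irreducible curve $Y\subset X$ is \emph{admissible} if it contains the character of a representation with Zariski dense image, and $f_\beta$ is nonconstant on $Y$ for some $\beta\in P$.

Fix an admissible curve $Y$, with smooth projective model $\tilde Y$. Over a dense open subset of $Y$ the representations form a principal $\PGL_2$--bundle, which has a rational section by Tsen's theorem. This gives a tautological representation $\rho\colon\Gamma\to\PGL_2(\C(Y))$. Its image is not solvable, and $\rho(P')$ is unipotent.
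\end{para}

\begin{para}\label{tree}
Let $t$ be a local parameter at $x\in\tilde Y$. Put $k_x=\C((t^{1/2}))$, and let $\cT_x$ be the Bruhat--Tits tree of $\PGL_2(k_x)$. Its ends are the points of $\PP^1(k_x)$, and the edges at each vertex form a copy of $\PP^1(\C)$. Every element of $\C((t))$ is a square in $k_x$, so $\Gamma$ acts without inversions and each element of $\Gamma$ fixes an end.

If $f_g$ has a pole of order $n$ at $x$, then $g$ translates an axis through a distance $2n$. If $f_g$ is finite at $x$, then $g$ fixes a vertex. If in addition $f_g\not\equiv0$, the fixed set of $g$ is the neighborhood of radius $\ord_xf_g$ of the line joining its two fixed ends. The point $x$ is ideal if and only if $\Gamma$ fixes no vertex. Otherwise, the action on the edges at a fixed vertex is a representation whose character is the image of $x$ in $Y$.

A \emph{dual surface} is the image in $N$ of the preimage of the midpoints of edges under a transverse equivariant map $\tilde N\to\cT_x$. Since $P'$ fixes a vertex, we can and do require dual surfaces to miss $T'$. If $x$ is ideal, any dual surface can be changed into an essential dual surface by compressions and by discarding spheres and boundary-parallel components. For these facts see \cite{CS83} and \cite[Sections 1.2 and 1.3]{CGLS}.
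\end{para}

\begin{lemma}\label{poles}
Let $x\in\tilde Y$ be ideal.
\begin{enumerate}
\item Every bounded component of an essential dual surface is strict in $M$.
\item Suppose that $f_\beta$ has a pole at $x$ for some $\beta\in P$. Then $f_\mu$ has a pole at $x$, say of order $n$, and there is an $r\in\cB(K)$ such that $f_{j\lambda-i\mu}$ has a pole of order $|jr-i|\,n$ for all $i,j\in\Z$.
\end{enumerate}
\end{lemma}

Here a pole of order $0$ means a finite value. We call $r$ the \emph{slope} of $x$.

\begin{proof}
By Lemma \ref{outer}, we may assume in (1) that $N=M$. Suppose that a component $F$ is a semifiber. Then $\pi_1(F)$ is normal in $\Gamma$, with infinite cyclic or infinite dihedral quotient. Its fixed set is a nonempty $\Gamma$--invariant subtree, and so contains an axis. Thus $\rho(\pi_1(F))$ is diagonalizable and $\rho(\Gamma)$ is solvable, a contradiction.

In (2), $P$ acts by translations on the axis of $\beta$, and the kernel of this action is generated by a primitive class $\delta$. Mapping the universal cover of $T$ linearly to the axis, we obtain a dual surface of boundary slope $\delta$. When it is made essential it still has boundary, since $P$ fixes no vertex. By (1), the slope $r$ of $\delta$ belongs to $\cB(K)$, and in particular $\delta\ne\pm\mu$. The formula follows because translation distance is the absolute value of a homomorphism on $P$.
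\end{proof}

\begin{para}\label{eigen}
By Lemma \ref{poles}, $f_\mu$ is nonconstant on $Y$. Hence $\rho(P)$ is diagonalizable over the function field of a connected smooth projective curve $E$ of degree at most $2$ over $\tilde Y$. Let $m,l\in\C(E)^*$ be the multipliers of $\mu$ and $\lambda$ at one of their common fixed points. These are the squares of the usual eigenvalues, and
\[
f_{i\mu+j\lambda}=(m^il^j-1)^2/m^il^j.
\]

We say that a primitive class $\delta\in P$ is \emph{deep} at $x$ if $f_\mu$ is finite at $x$ and $\ord_xf_\delta>\ord_xf_\beta$ for some $\beta\in P$. In that case $P$ fixes a vertex of $\cT_x$, and by \ref{tree}, $\delta$ fixes all the neighbors of every vertex fixed by $P$.
\end{para}

The next lemma is a version of \cite[Proposition 1.6.1]{CGLS}.

\begin{lemma}\label{closed}
Suppose that $\delta$ is deep at an ideal point $x$ and is not a strict boundary slope of $K$. Then there is a closed essential dual surface $S\subset N$ that is incompressible in $N(\delta)$.
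\end{lemma}

\begin{proof}
Define the complexity of a surface to be the sum of the squares of the genera of its components. The moves in \ref{tree} do not increase it. Since $P$ fixes a vertex, there are closed essential dual surfaces. Let $S$ be one of least complexity.

Suppose that $S$ has a compressing disk in $N(\delta)$. We may assume that the disk meets $S$ only in its boundary, and meets the filling solid torus in a nonempty family of meridian disks. Its intersection $Q$ with $N$ lies in the piece $N_0$ of $N$ split along $S$ that contains $T$. A lift of $N_0$ is mapped into the star of a vertex $v$, which is fixed by $\pi_1(N_0)$ and hence by $P$. The image of $\pi_1(Q)$ is generated by conjugates of $\delta$ in $\pi_1(N_0)$, so it fixes every edge at $v$. In particular it fixes the edge $e$ to whose midpoint a lift of $Q\cap S$ is mapped.

We can therefore change the equivariant map by pushing a neighborhood of each lift of $Q$ across the corresponding translate of $e$. The new dual surface is obtained from $S$ by surgery along $Q$. Its boundary has slope $\delta$, and its complexity is smaller, because capping it off gives a compression of $S$. When it is made essential it becomes closed, by Lemma \ref{poles}(1). This contradicts the choice of $S$.
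\end{proof}

\begin{proposition}\label{nopoles}
For every $\beta\in P$, each pole of $f_\beta/f_\mu$ on $\tilde Y$ is a pole of $f_\mu$.
\end{proposition}

\begin{proof}
Otherwise $\mu$ is deep at some point $x$. As $\pi_1(N(\mu))$ is cyclic, Lemma \ref{closed} shows that $x$ is not ideal. Let $\mathcal F\ne\emptyset$ be the subtree fixed by $\Gamma$, and let $H$ be the normal closure of $\mu$. Then $H$ fixes every neighbor of $\mathcal F$.

Choose $g\in\Gamma$ generating $\Gamma/H$. A neighbor of $\mathcal F$ that is fixed by $g$ is fixed by $\Gamma$. The fixed set of $g$ is connected, so it equals $\mathcal F$. But $g$ fixes a vertex and an end, and hence a ray. Thus $\Gamma$ fixes an end, and $\rho(\Gamma)$ is solvable, a contradiction.
\end{proof}

Finally, we need a case of the root of unity theorem of Cooper, Culler, Gillet, Long and Shalen \cite[Section 5]{CCGLS}, adapted to one-sided surfaces.

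\begin{lemma}\label{simple}
Suppose that $f_\beta$ has a simple pole at $x$ for some $\beta\in P$, and let $\delta$ be a primitive class representing the slope of $x$. Then $f_\delta(x)=0$.
\end{lemma}

\begin{proof}
In this proof we use the tree of $\PGL_2(\C((t)))$, on which $\Gamma$ may act with inversions. Here $\beta$ translates through a distance $1$. So there is a dual surface, possibly one-sided, whose boundary is a single curve of class $\delta$. Let $F$ be the component containing this curve. The group $\pi_1(F)$ stabilizes an edge, and the loops that invert the edge are exactly the orientation-reversing loops of $F$.

The stabilizer of an edge is conjugate to $I\rtimes\langle\omega\rangle$. Here $I$ is the image of the group of invertible matrices over $\C[[t]]$ that are upper triangular modulo $t$, and $\omega=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. The ratio of the diagonal entries modulo $t$ is a homomorphism $I\to\C^*$, which conjugation by $\omega$ inverts. It therefore extends to a homomorphism $\kappa\colon I\rtimes\langle\omega\rangle\to\C^*\rtimes\Z/2$ that sends every inversion to an element of order $2$.

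If $F$ is orientable, $\delta$ is a product of commutators of elements of $I$. If not, it is a product of squares of inversions. In either case $\kappa(\delta)=1$, and so $f_\delta(x)=0$.
\end{proof}

\section{Volume at ideal points}\label{secvol}

The aim of this section is Proposition \ref{descend}. It compares the volume function on $\tilde Y$ with the volume of a Dehn filling, at points that may be ideal.

\begin{para}\label{spheres}
Let $D$ be the Bloch--Wigner dilogarithm, so that $D(z)$ is the signed volume of an ideal tetrahedron with cross-ratio $z$. It is continuous on $\PP^1(\C)$, vanishes at $0$, $1$ and $\infty$, and satisfies $D(1-z)=D(1/z)=-D(z)$. The maximum of $|D|$ is the volume $v_3$ of a regular ideal tetrahedron.

A \emph{tree of spheres} $\cL$ consists of a tree, a Riemann sphere $L_v$ for each vertex $v$, and a marked point of $L_v$ for each edge at $v$. The marked points need not be distinct. A group acts on $\cL$ by acting on the tree without inversions and on the spheres by M\"obius maps that respect the markings.

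A \emph{label} is a point of some $L_v$ or an end of the tree. For a label $\xi$, let $\pi_v(\xi)$ be $\xi$ itself if $\xi\in L_v$, and otherwise the marked point of the edge leading from $v$ toward $\xi$. Define
\[
\cD(\xi_0,\dots,\xi_3)=\sum_v\vol(\pi_v\xi_0,\dots,\pi_v\xi_3),
\]
where each term is the signed volume of an ideal tetrahedron. If the four labels have distinct projections at one vertex, then three of them have the same projection at any other vertex. So at most one term is nonzero, and $\cD$ is an invariant alternating cocycle with $|\cD|\le v_3$. If an edge separates two of the labels from the other two, then $\cD=0$.
\end{para}

\begin{para}\label{volume}
Let $W$ be a compact oriented $3$--manifold whose boundary is empty or consists of tori. Suppose that $\pi_1(W)$ acts on $\cL$ and that each peripheral subgroup fixes a label. A \emph{labeling} is an equivariant map from $\tilde W$ to the set of labels that is constant on each boundary component. Evaluating $\cD$ on the labels of the vertices of a fundamental cycle of $(W,\partial W)$ gives a number $\Vol(W,\cL)$.

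This number does not depend on the cycle. Nor does it depend on the labeling, because two labelings induce equivariantly chain homotopic maps of the complexes of alternating tuples. In terms of the simplicial volume of $(W,\partial W)$ we have
\begin{equation}\label{gromov}
|\Vol(W,\cL)|\le v_3\|W\|.
\end{equation}

If the tree is a single vertex, $\Vol(W,\cL)$ is the usual volume of a representation into $\PSL_2(\C)$. The \emph{volume rigidity theorem} says that if $W$ is hyperbolic, a representation has volume $\vol(W)$ if and only if it is conjugate to the holonomy of the oriented manifold $W$. For closed $W$ this is due to Gromov, Thurston and Goldman; see \cite[Theorem 6.1]{Dun}. For cusped $W$ it is due to Francaviglia \cite{Fr}.
\end{para}

\begin{lemma}\label{strictvol}
In the situation of \ref{volume}, suppose that $W$ is hyperbolic and that the tree of $\cL$ is dual to a closed essential surface $S\subset W$. Then $|\Vol(W,\cL)|<\vol(W)$.
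\end{lemma}

\begin{proof}
If some component of $S$ is a semifiber, then $W$ is closed and the tree is a line. A labeling that uses only its two ends shows that $\Vol(W,\cL)=0$.

Otherwise the components of $S$ are geometrically finite, by the work of Thurston \cite{Th} and Bonahon \cite{Bon}. Let $\tilde S\subset\HH^3$ be a lift of one of them. The complement of its closure in $\overline{\HH}{}^3$ is the union of two disjoint open sets $U_1$ and $U_2$. Each meets the sphere at infinity, and their union is dense in that sphere.

We claim that some regular ideal tetrahedron has two vertices in each $U_i$. Place $\infty$ in $U_1$, so that $B=U_2\cap\C$ is bounded. Choose $y,y'\in B$ with $\sqrt3\,|y-y'|>\operatorname{diam}B$. The apexes of the two equilateral triangles on $yy'$ are at distance $\sqrt3\,|y-y'|$, so one of them lies outside $\overline B$. After a small translation of the triangle this apex lies in $U_1$, and the claim follows.

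Choose a Borel labeling that sends each point of $\HH^3$ to the sphere of a complementary region whose closure contains it. Let $c$ be the resulting bounded cocycle on $\HH^3$, and put $G=\PSL_2(\C)$. For a positively oriented compact regular tetrahedron $\sigma$, Thurston's smearing construction gives
\begin{equation}\label{smear}
\int_{\pi_1(W)\backslash G}c(g\sigma)\,dg=\frac{\vol(\sigma)}{\vol(W)}\,\Vol(W,\cL),
\end{equation}
where $dg$ is the invariant probability measure. See \cite[Chapter 6]{Th}, and see Bucher, Burger and Iozzi \cite[Section 3]{BBI} for arbitrary bounded cocycles and manifolds with cusps. (Briefly, the integral does not depend on the labeling, because each face of $\sigma$ is reversed by a rotation. Take a labeling that is constant on the horoballs over a cusp neighborhood and on the translates of a bounded fundamental domain for the rest. The integral is then the value of $c$ on a finite real cycle, whose class is $\vol(\sigma)/\vol(W)$ times the fundamental class.)

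Now let $\sigma$ converge to the ideal tetrahedron of the claim. For all $g$ in a fixed neighborhood of $1\in G$, the surface $\tilde S$ eventually separates the vertices of $g\sigma$ into two pairs, and then $c(g\sigma)=0$. So the integral in \eqref{smear} has absolute value at most $(1-\epsilon)v_3$ for a fixed $\epsilon>0$. As $\vol(\sigma)\to v_3$, the lemma follows.
\end{proof}

\begin{para}\label{Vfunction}
Let $Y$ be admissible. For $x\in\tilde Y$ we make $\cT_x$ into a tree of spheres $\cL_x$ by taking $L_v$ to be the set of edges at $v$. Each of $P$ and $P'$ fixes an end, so we can define
\[
V(x)=\Vol(N,\cL_x).
\]
If $x$ is not ideal, we may take all labels in the sphere of a fixed vertex. Then $V(x)$ is the volume of a representation with the corresponding character.

We may also use a single labeling by points of $\PP^1(\C(E))$ for all $x$ at once. The value of $\cD$ on four ends of $\cT_x$ is $D$ of the value of their cross-ratio at the point in question. Hence the pullback of $V$ to $E$ is a finite sum of terms $\pm D(z_i)$ with $z_i\in\C(E)$. In particular it is continuous.

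For nonzero rational functions $f$ and $g$ put
\[
\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f.
\]
This form is alternating and bimultiplicative, and $dD(z)=\eta(z,1-z)$. The formula of Neumann--Zagier \cite{NZ} and Hodgson for the variation of volume says that, outside a finite subset of $E$,
\begin{equation}\label{hodgson}
dV=\pm\tfrac12\,\eta(m,l),
\end{equation}
with a fixed sign. See \cite[Section 4]{CCGLS} and \cite[Section 2]{Dun}, and Klaff and Tillmann \cite{KT} for several cusps. The torus $T'$ contributes nothing, since its multipliers are $1$. The normalization is that of Schl\"afli's formula $dV=-\frac12\ell\,d\theta$, where $m=e^{i\theta}$ and $\ell=\bigl|\log|l|\bigr|$.
\end{para}

\begin{proposition}\label{descend}
Let $\gamma\in P$ be a primitive class that is not a strict boundary slope of $K$, and put $W=N(\gamma)$. Let $x\in\tilde Y$ satisfy $f_\gamma(x)=0$ and $f_\mu(x)\ne0,\infty$.
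\begin{enumerate}
\item $|V(x)|\le v_3\|W\|$.
\item In $\pi_1(W)$, the element $\mu$ is nontrivial and is not conjugate into the image of $P'$.
\item If $W$ is hyperbolic, then $V(x)=\vol(W)$ if and only if $x$ is not ideal and its character is that of the holonomy of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class $\gamma$ is deep at $x$. If $x$ is ideal, let $S$ be the surface given by Lemma \ref{closed}. Otherwise map $\tilde N$ to a fixed vertex and let $S$ be empty. The tree dual to $S$ in $\tilde N$ maps equivariantly to $\cT_x$, sending edges to edges. By pulling back the spheres we obtain a tree of spheres $\cL'$ for $\Gamma$, with a map $\cL'\to\cL_x$.

Since $\gamma$ is deep, it acts trivially on the sphere of the piece of $N$ that contains $T$. So the fundamental group of each piece of $W$ split along $S$ acts on a sphere, and the group of each adjacent component of $S$ fixes a marked point. Because $S$ is incompressible in $W$, these groups are the vertex and edge stabilizers of the tree dual to $S$ in $\tilde W$. Inducing the actions up to $\pi_1(W)$ gives a tree of spheres $\cL''$ over that tree, with an equivariant map $\cL'\to\cL''$.

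Both maps send edges to edges and spheres isomorphically to spheres, respecting markings. They therefore preserve $\cD$ on labels that lie in two adjacent spheres. Label each point of $\tilde N$ in the sphere of its own piece. This is possible on the boundary, because $P$ and $P'$ fix the projections of their fixed ends of $\cT_x$. Using a fine triangulation of $N$, we find that
\[
V(x)=\Vol(N,\cL')=\Vol(N,\cL'')=\Vol(W,\cL'').
\]
For the last equality, give each lift of the filling solid torus a constant label.

Assertion (1) now follows from \eqref{gromov}. Assertion (3) follows from Lemma \ref{strictvol} if $S\ne\emptyset$, and from volume rigidity if $S=\emptyset$.

For (2), suppose that $g\in\pi_1(W)$ fixes a vertex of $\cL''$, and let $f(g)$ be the value of $\tr^2-4$ for its action on the sphere there. If $g$ fixes an edge, it is the image of some $h\in\Gamma$ that fixes a corresponding edge of $\cL'$, and the value at both endpoints is $f_h(x)$. As fixed sets are connected, $f(g)$ is independent of the vertex, and it is invariant under conjugation. It vanishes at the identity and on the image of $P'$, whereas $f(\mu)=f_\mu(x)\ne0$.
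\end{proof}

\section{Knots with hyperbolic outer piece}\label{secB}

In this section we prove Theorem \ref{thmB}. We assume throughout that $d_K\le2$.

\begin{para}\label{setup}
Choose a rational number $s$ with $\cB(K)\subset[s-1,s+1]$. By changing $\lambda$ we may assume that $0\le s<1$. Write $s=p/q$ in lowest terms, with $q>0$. Put
\[
\gamma=\lambda-2\mu,\qquad W=N(\gamma).
\]
The slope of $\gamma$ is $2$, so it is not a strict boundary slope.

Let $Y$ be an admissible curve on which neither $f_\lambda$ nor $f_{\lambda-\mu}$ vanishes identically. Define functions $a,b$ on $\tilde Y$ and $z,w$ on $E$ by
\[
a=\frac{f_\lambda}{f_\mu},\qquad b=\frac{f_{\lambda-\mu}}{f_\mu},\qquad
z=\frac{l-1}{m-1},\qquad w=\frac{l^{-1}-1}{m^{-1}-1}.
\]
Direct calculation gives
\begin{equation}\label{zw}
a=zw,\qquad b=(1-z)(1-w),\qquad \frac ml=\frac wz,\qquad l=\frac{1-z}{1-w},
\end{equation}
and
\begin{equation}\label{fmu}
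f_\mu=\frac{(z-w)^2}{ab}=\frac{(1+a-b)^2-4a}{ab},\qquad
b-1=\frac{(l-1)(l-m^2)}{l(m-1)^2}.
\end{equation}
Expanding $\eta(m,l)=\eta(m/l,l)$ and $\eta(a,b)$ by means of \eqref{zw}, we obtain
\begin{equation}\label{eta}
\eta(m,l)=\eta(a,b)-2\,d\bigl(D(z)+D(w)\bigr).
\end{equation}
\end{para}

\begin{proposition}\label{shape}
For every curve $Y$ as in \ref{setup}, the following hold.
\begin{enumerate}
\item The function $a^{q-p}b^p$ is a constant $\zeta$, and $|\zeta|=1$.
\item Every pole $x$ of $f_\mu$ has slope $s\pm1$. If the slope is $s+1$, then $b(x)=0$. If the slope is $s-1$ and the pole has order $n$, then $b$ and $f_\lambda$ both have poles of order $(1-s)n$ at $x$. The function $b$ is nonconstant and has no other poles.
\item There is a constant $C_Y$ such that $V=C_Y\pm(D(z)+D(w))$ on $E$.
\item If $b(x)=1$, then $f_\gamma(x)=0$, $f_\mu(x)=a(x)-4\ne0,\infty$ and $V(x)=C_Y$.
\end{enumerate}
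\end{proposition}

\begin{proof}
By Proposition \ref{nopoles}, $a$ and $b$ are finite away from the poles of $f_\mu$. At a pole of order $n$ and slope $r$, Lemma \ref{poles} gives
\[
\ord_x(a^{q-p}b^p)\ge qn\,(1-\varphi(r)),\qquad\text{where}\quad \varphi(r)=(1-s)|r|+s|r-1|.
\]
The function $\varphi$ is convex, with $\varphi(s\pm1)=1$ and $\varphi(s)=2s(1-s)<1$. Since $r\in[s-1,s+1]$, the order is nonnegative, and it is positive unless $r=s\pm1$. Thus $a^{q-p}b^p$ has no poles. It is therefore a nonzero constant $\zeta$, and every slope is $s\pm1$. The rest of (2) follows from Lemma \ref{poles}(2) and the fact that $f_\mu$ has a pole.

We now have $(q-p)\,\eta(a,b)=\log|\zeta|\,d\arg b$. By \eqref{hodgson} and \eqref{eta}, the form $\frac12\eta(a,b)$ is the differential of the single-valued function $\pm V+D(z)+D(w)$. Integrating around a zero of $b$ shows that $|\zeta|=1$. Hence this continuous function is constant, which proves (1) and (3).

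Suppose that $b(x)=1$. Then $|a(x)|=1$, and \eqref{fmu} gives $f_\mu(x)=a(x)-4\ne0,\infty$. So $f_\lambda=af_\mu$ is also finite and nonzero at $x$, and neither $m$ nor $l$ takes the value $0$, $1$ or $\infty$ above $x$. The second equation in \eqref{fmu} gives $l=m^2$, that is, $f_\gamma(x)=0$. Finally, $(1-z)(1-w)=1$ implies that $D(z)+D(w)=0$.
\end{proof}

\begin{para}\label{deform}
We shall use two standard facts about deformations.

First, let $Z$ be a hyperbolic manifold with $k\ge0$ cusps, and choose a nontrivial peripheral element $\beta_i$ in each cusp. At the holonomy, the character variety of $Z$ is smooth with local coordinates $f_{\beta_1},\dots,f_{\beta_k}$, and a class in $H^1(Z;\mathfrak{sl}_2(\C))$ on which all the $df_{\beta_i}$ vanish is zero. See \cite{NZ}, \cite[Appendix B]{BP} and \cite[Chapter 8]{Kap}.

Second, consider an irreducible representation $\Gamma\to\mathrm{SL}_2(\C)$ under which no boundary torus has central image. Every component of the character variety through its character has dimension at least the number of boundary tori of $N$. This is due to Thurston; see \cite[Proposition 3.2.1]{CS83}.

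Near a character at which $P'$ contains a nontrivial parabolic $\beta'$, the set $X$ is cut out by the single equation $f_{\beta'}=0$. So the first fact shows that the holonomy character of $N$ lies on an admissible curve $Y_0$, and that $f_\beta$ is nonconstant on $Y_0$ for every nonzero $\beta\in P$. Proposition \ref{shape} applies to $Y_0$, and we fix a point $x_0\in\tilde Y_0$ with $b(x_0)=1$.
\end{para}

\begin{lemma}\label{nothyp}
The manifold $W$ is not hyperbolic.
\end{lemma}

\begin{proof}
Suppose that it is, and let $\chi\in X$ be the character given by its holonomy. By Propositions \ref{shape}(4) and \ref{descend}(2), applied at $x_0$, the element $\mu$ is neither trivial nor peripheral in $\pi_1(W)$. So its holonomy is loxodromic. Near $\chi$ the multipliers $m$ and $l$ are therefore holomorphic functions on $X$, and at $\chi$ we have $|m|\ne1$ and $l=m^2$.

We claim that $X$ is a smooth curve at $\chi$, with local coordinate $l/m^2$. The holonomy of $W$ lifts to $\mathrm{SL}_2(\C)$, so $\dim_\chi X\ge1$ by \ref{deform}. A tangent vector to $X$ at $\chi$ is represented by a first-order deformation of the representation, in which $P$ remains diagonalizable. If the derivative of $l/m^2$ vanishes, then $\gamma$ is mapped to the identity, and the deformation factors through $\pi_1(W)$. The derivatives of the $f_{\beta'}$ for $\beta'\in P'$ also vanish, so the tangent vector is zero by \ref{deform}. This proves the claim.

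Let $Y$ be the component of $X$ through $\chi$. It is admissible, and $f_\lambda$ and $f_{\lambda-\mu}$ are nonzero at $\chi$. Hence Proposition \ref{shape} applies to $Y$. By \eqref{fmu}, the function $b-1$ has a simple zero at $\chi$. By Propositions \ref{shape}(4) and \ref{descend}(3), every zero $x$ of $b-1$ on $\tilde Y$ satisfies
\[
V(x)=C_Y=V(\chi)=\vol(W),
\]
and consequently lies over $\chi$. As $\chi$ is a smooth point, it is the only zero. Thus $b$ has degree $1$.

Let $x$ be the unique pole of $b$. By Proposition \ref{shape}(2) it has slope $s-1$, and the order $n$ of the pole of $f_\mu$ there satisfies $(1-s)n=1$. It follows that $q-p=1$, that $f_\lambda$ has a simple pole at $x$, and that the slope of $x$ is represented by $q\lambda+\mu$. Lemma \ref{simple} shows that $l^qm$ takes the value $1$ above $x$.

After inverting both $m$ and $l$ if necessary, we may suppose that $m\to\infty$ at a chosen point above $x$. Then $l\to0$, and so $a\sim1/(lm)$ and $b\sim1/l$. Therefore
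\[
\zeta=ab^{q-1}=\lim\frac1{l^qm}=1.
\]
At $\chi$ we have $b=1$, and hence $a=1$ and $f_\mu=-3$. This says that the holonomy of $\mu$ is elliptic of order $3$, a contradiction.
\end{proof}

\begin{lemma}\label{zero}
The simplicial volume of $W$ is zero.
\end{lemma}

\begin{proof}
If $W$ is irreducible and contains no essential torus, then it is Seifert fibered, by Lemma \ref{nothyp} and geometrization. Otherwise \ref{minimal} gives an essential punctured sphere or torus $F\subset N$ of boundary slope $\gamma$. Since $\gamma$ is not a strict boundary slope, Lemma \ref{outer} shows that $N=M$, and $F$ is a semifiber. The $I$--bundle structure on the complement of $F$ extends over the filling, so a sphere bundle or torus bundle over $S^1$ covers $W$ with degree at most $2$. In each case $\|W\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $d_K\le2$. By Propositions \ref{shape}(4) and \ref{descend}(1) and Lemma \ref{zero}, we have $C_{Y_0}=V(x_0)=0$. Evaluating Proposition \ref{shape}(3) at the holonomy character of $N$ gives
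\[
\vol(N)=|D(z)+D(w)|\le2v_3.
\]
Cao and Meyerhoff \cite{CM} proved that the only orientable cusped hyperbolic $3$--manifolds of volume at most $2v_3$ are the figure-eight knot complement and its sister. So $N$ is one of these, and in particular $N=M$.

No $f_\beta$ with $0\ne\beta\in P$ is constant on $Y_0$, so the poles of $f_\mu$ do not all have the same slope. Hence $s-1$ and $s+1$ are both strict boundary slopes. They are at distance $2q^2$ from each other and at distance $q$ from $\mu$. By \ref{sister} we have $q=2$, the manifold $M$ is the sister, and $K$ is Dunfield's knot.
\end{proof}

\section{Cables and Seifert fibered exteriors}\label{secA}

In this section we prove Theorem \ref{thmA} and Corollary \ref{corC}. We begin by turning the cabling inequality of \cite[Theorem A]{KS} into an equality.

\begin{lemma}\label{cableformula}
Let $K$ be a meridionally small $n$--strand cabling of a nonround knot $J$, with cabling slope $\sigma$. Then $J$ is meridionally small, and
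\[
\cB(K)=\phi\bigl(\cB(J)\cup\{\sigma\}\bigr),
\]
where $\phi(r)=\pm n^2r+u$ for a fixed sign and a constant $u$. The slope $\phi(\sigma)$ is an integer.
\end{lemma}

\begin{proof}
Write $M(K)=M(J)\cup C$, where $C$ is a cable space. A ball in $M(K)$ cannot contain $C$, so $M(J)$ is irreducible. As $J$ is not round, $\partial M(J)$ is an essential torus in $M(K)$.

Let $\phi$ match slopes on the two boundary tori of $C$ that span the same line in $H_1(C;\mathbb Q)$. By \cite[Lemmas 3.2 and 3.3]{KS}, the map $\phi$ has the stated form and takes strict boundary slopes of $J$ to strict boundary slopes of $K$. In particular $J$ is meridionally small. The slopes $\sigma$ and $\phi(\sigma)$ are those of the Seifert fibers of $C$, and $\phi(\sigma)$ is an integer because $K$ is parallel to a regular fiber. The essential vertical annulus in $C$ with boundary in $\partial M(K)$ misses $\partial M(J)$. It is therefore strict, as in Lemma \ref{outer}(1), and so $\phi(\sigma)\in\cB(K)$.

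Conversely, let $F\subset M(K)$ be a connected bounded strict essential surface whose slope is not $\phi(\sigma)$. By \cite[Proposition 1.3]{KS}, we may isotope $F$ so that its pieces in $C$ and $M(J)$ are essential and at least one of them is strict. The pieces that meet $\partial M(K)$ are horizontal in $C$. They meet both boundary tori of $C$ in slopes other than the fiber slope, so all the pieces in $C$ are horizontal, and these are fibers of fibrations of $C$ over $S^1$. The strict piece therefore lies in $M(J)$. It has a boundary slope $r\in\cB(J)$, and the slope of $F$ is $\phi(r)$.
\end{proof}

\begin{lemma}\label{elementary}
Let $K$ be an elementary, meridionally small knot in a closed orientable manifold $\Sigma$ with cyclic fundamental group. If $M(K)$ is a solid torus or $\cK$, then $\cB(K)$ is empty. Otherwise $\cB(K)$ consists of a single integer.
\end{lemma}

\begin{proof}
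The meridian disk of a solid torus and the two essential annuli in $\cK$ are semifibers, and these manifolds contain no other connected bounded essential surfaces. This proves the first assertion. For a cabling of a knot with exterior $\cK$, the second assertion then follows from Lemma \ref{cableformula}.

In the remaining case $M(K)$ is Seifert fibered over an orbifold of negative Euler characteristic. A connected essential surface is horizontal or vertical up to isotopy, and the horizontal ones are semifibers. There is an essential vertical annulus, and it is strict because $\pi_1(M(K))$ is not virtually abelian. So $\cB(K)$ consists of the fiber slope.

This slope is not $\mu$, so the fibration extends over $\Sigma$. The base of the extension has cyclic orbifold fundamental group. It is therefore a sphere with at most two cone points or a projective plane with at most one. Removing a cone point from such an orbifold leaves nonnegative Euler characteristic. Hence $K$ is a regular fiber, and the fiber slope is an integer.
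\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $K$ is elementary, then $d_K\le0$ by Lemma \ref{elementary}.

Next suppose that $K$ is an $n$--strand cabling, with cabling slope $\sigma$, of an elementary knot $J$ whose exterior is neither a solid torus nor $\cK$. By Lemmas \ref{cableformula} and \ref{elementary}, $\cB(J)$ consists of one integer $r$. As $\sigma$ has denominator $n\geq2$, we have
\begin{equation*}
d_K=n^2|r-\sigma|=n\,\Delta(r,\sigma)\ge2.\tag{$*$}
\end{equation*}
Equality holds exactly when $n=2$ and $\Delta(r,\sigma)=1$. Together with \ref{sister}, this shows that the knots in (i) and (ii) have $d_K=2$.

It remains to show that a nonelementary knot $K$ has $d_K\ge2$, with equality only in cases (i) and (ii). We use induction on the number of JSJ pieces of $M(K)$. If the outer piece is hyperbolic, Theorem \ref{thmB} applies. If it is Seifert fibered, it is not all of $M(K)$. By Lemma \ref{outer}, $K$ is then an $n$--strand cabling of a nonround knot $J$ whose exterior has fewer pieces. This exterior is not $\cK$, since $K$ is not elementary. If $J$ is elementary, $(*)$ gives the conclusion. If not, then $d_J\ge2$ by induction, and Lemma \ref{cableformula} gives $d_K\ge n^2d_J\ge8$.
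\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
A meridionally small elementary knot has $d_K<2$, so it is a generalized iterated torus knot by \cite[Theorem B]{KS}. The same is then true of its cablings, and the first assertion follows from Theorem \ref{thmA}.

The sphere $S^3$ contains no Klein bottle, so its elementary knots are the trivial knot and the torus knots. The strict boundary slope of a nontrivial $(p,q)$--torus knot is its fiber slope $pq$. The slopes with denominator $2$ at distance $1$ from $pq$ are $(2pq\pm1)/2$, which gives the second assertion.
\end{proof}

\end{document}
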